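\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\tG}{{\widetilde{G}}}
\newcommand{\tI}{{\widetilde{I}}}
\newcommand{\tM}{{\widetilde{M}}}
\newcommand{\tQ}{{\widetilde{Q}}}
\newcommand{\tpi}{{\tilde\pi}}
\newcommand{\fG}{{\mathsf{G}}}
\newcommand{\fH}{{\mathsf{H}}}
\newcommand{\fL}{{\mathsf{L}}}
\newcommand{\fT}{{\mathsf{T}}}
\newcommand{\fU}{{\mathsf{U}}}
\newcommand{\tfG}{{\widetilde{\fG}}}
\newcommand{\tfT}{{\widetilde{\fT}}}
\newcommand{\OK}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\mult}{^{\times}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ind}{ind}
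\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Depth-zero base change by averaging]
{Depth-zero base change for ramified $U(2,1)$ by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adler and Lansky showed that quadratic base change for depth-zero
representations of a ramified unitary group in three variables is
compatible with a lifting of Lusztig series of finite groups.
We give a short proof, obtained by averaging the Shintani character
identity over cosets of pro-$p$ groups.
It requires neither a list of the $L$-packets nor an assumption about
depth, and it applies to every residue field of odd order.
\end{abstract}

\maketitle

\section{Introduction}
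\label{sec:intro}

Let $E/F$ be a cyclic extension of $p$-adic fields, and let $G$ and
$\tG$ be the groups of $F$-points and $E$-points of a reductive
$F$-group. Base change, where it is known to exist, takes $L$-packets
of $G$ to $L$-packets of $\tG$. It is characterized by an identity of
characters, while representations are usually constructed from
compact open subgroups, so one would like to know how the two
descriptions are related.

In depth zero, this is a question about finite groups. A point $x$ in
the building of $G$ determines parahoric subgroups $G_x\subset G$ and
$\tG_x\subset\tG$, with finite reductive quotients $\fG_x$ and
$\tfG_x$. If $E/F$ is tame, Adler and Lansky attach to each
irreducible representation $\sigma$ of $\fG_x$ a Lusztig series
$\ell(\sigma)$ of $\tfG_x$ (see \S\ref{sub:finite-lift}), and they
conjecture that base change is compatible with $\ell$
\cite[Conjecture~1.3]{AL10}. They treat unramified $U(2,1)$ in
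\cite{AL05} and ramified $U(2,1)$ in \cite{AL10}. Our purpose is to
give a short proof in the ramified case.

\begin{thm}
\label{thm:main}
Let $F$ be a nonarchimedean local field of characteristic zero and odd
residual characteristic, $E/F$ a ramified quadratic extension, and $G$
the associated unitary group $U(2,1)$. Let $\Pi$ be an $L$-packet of
$G$, and $\tpi$ its base change lift to $\tG=\GL(3,E)$. Suppose that a
member of $\Pi$ contains $(G_x,\infl(\sigma))$, where $\sigma$ is an
irreducible cuspidal representation of $\fG_x$. Then $\tpi$ contains
$(\tG_x,\infl(\tilde\sigma))$ for some $\tilde\sigma\in\ell(\sigma)$.
\end{thm}

This is \cite[Theorem~1.4]{AL10} with two assumptions removed. There
the residue field may not have order $3$ or $7$. Moreover, depth is
assumed to be constant on $L$-packets, and two endoscopic transfers are
assumed to preserve depth zero and positive depth
\cite[Hypothesis~1.5]{AL10}.

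The proof in \cite{AL10} passes through the endoscopic group
$U(1,1)\times U(1)$. It determines base change for $U(1,1)$, then the
depth-zero packets of $G$, and then the lift of each packet. Those
descriptions go beyond the theorem, and we neither use nor reprove
them. From Rogawski's construction of base change \cite{Rog} we need
only its defining properties, stated in \S\ref{sub:bc}.

Our argument is as follows. Let $\eps$ be the involution of $\tG$ that
defines $G$, and let $s\in\tG\eps$ have finite order prime to $p$.
An elementary averaging argument equates the trace of $s$ on a space of
fixed vectors in $\tpi$ with the trace of $s^2$ on a space of fixed
vectors in $\Pi$. This settles the case where $G_x$ is an Iwahori
subgroup. For either kind of vertex, we apply it to a parahoric
subgroup of $\tG$ with reductive quotient $\GL(2)\times\GL(1)$, on
which the twisting is trivial modulo the center. We obtain two
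functions on a cyclic group, one from $\Pi$ and one from $\tpi$, that
agree at all points but one. The Iwahori case and a sign consideration
show that they agree there too, and the theorem follows by comparing
Fourier coefficients.

Several of these ideas have antecedents. The case $s=\eps$ of our trace
identity follows from Oi's transfer of characteristic functions of
Moy--Prasad subgroups \cite[Theorem~1.3]{Oi}. Building on work of
Ganapathy and Varma \cite{GV}, Oi uses that transfer to prove depth
preservation for unitary groups when $p$ is not too small. The
averaging lemma is a form of descent along the topological Jordan
decomposition, as in Kazhdan \cite{Kaz}, and its proof is the
coprime-action argument familiar from Glauberman's correspondence
\cite{Gla}. Recognizing a representation from its character at very
regular elements is a method of Henniart \cite{Hen}, used in
\cite{AL05,AL10} and developed by Chan and Oi \cite{CO}. It requires
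the residue field to be large enough, a restriction that we avoid by
allowing singular elements. Finally, Adler and Lansky already exploit
the triviality of the twisting on $\PGL(2)$ in their treatment of
$U(1,1)$.

Langlands parameters of depth-zero representations have since been
studied in much greater generality, by deeper methods. Lust and Stevens
\cite{LS} determine them for supercuspidal representations of classical
groups, up to a small ambiguity, using covers, Hecke algebra
parameters, and M\oe glin's theory of reducibility points. Cotner and
Feng \cite{CF} compute Fargues--Scholze parameters on inertia by means
of modular functoriality. We use neither work.

We collect standard facts in \S\ref{sec:notation} and recall the two
liftings in \S\ref{sec:liftings}. The trace identity is proved in
\S\ref{sec:traces}. We apply it to Iwahori subgroups in
\S\ref{sec:iwahori} and to the vertices in \S\ref{sec:vertices}.

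\section{Notation and standard facts}
\label{sec:notation}

\subsection{The groups}
\label{sub:groups}
Let $E/F$ be as in Theorem~\ref{thm:main}, with nontrivial automorphism
$a\mapsto\bar a$. The common residue field $k$ has order $q$ and
characteristic $p$. We identify $k\mult$ with the group of $(q-1)$st
roots of unity in $F$. We write $\OK$ and $\pp$, with subscripts, for
rings of integers and their maximal ideals, and we fix a uniformizer
$\varpi$ of $E$ with $\bar\varpi=-\varpi$. Put
$$
\tG=\GL(3,E),\qquad
\eps(g)=\Phi\,{}^t\bar g\inv\,\Phi\inv,\qquad
\Phi=\left(\begin{smallmatrix}0&0&1\\0&-1&0\\1&0&0\end{smallmatrix}\right),
$$
and let $G$ be the group of fixed points of $\eps$. We view $\eps$ as
an element of $\tG\langle\eps\rangle=\tG\rtimes\langle\eps\rangle$.
Let $B$ and $\widetilde B$ be the upper triangular subgroups of $G$ and
$\tG$, and $M$ and $\tM$ the diagonal subgroups.

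If an element $s$ normalizes a group $Q$, then $Q^s$ is its centralizer
in $Q$. If $\pi$ is a representation, then $\pi^Q$ is its space of
$Q$-fixed vectors. We say that $\pi$ \emph{contains} $(Q,\rho)$ if
$\rho$ occurs in $\pi|_Q$, and we usually omit the symbol $\infl$ for
inflation. Haar measures on compact groups have total mass one.

\subsection{Parahoric subgroups}
\label{sub:parahoric}
Since $E/F$ is tame, the building of $G$ is the set of $\eps$-fixed
points in the building of $\tG$, and the pro-$p$ radicals of the
parahoric subgroups satisfy $G_{x+}=(\tG_{x+})^\eps$. The building of
$G$ is a tree, and a fundamental domain is the closure of an edge $\F$
with vertices $y$ and $z$. The quotients $\fG_x=G_x/G_{x+}$ and
$\tfG_x=\tG_x/\tG_{x+}$ are as follows (see \cite{Tits} or
\cite[\S4]{AL10}).
$$
\begin{array}{c|ccc}
x & y & z & \F\\ \hline
\fG_x & \SO(3,k)\cong\PGL(2,k) & \SL(2,k) & k\mult\\
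\tfG_x & \GL(3,k) & \GL(2,k)\times k\mult & (k\mult)^3
\end{array}
$$
Here $\fG_x$ is the group of points of the identity component of the
$\eps$-fixed subgroup of $\tfG_x$. Write $I=G_\F$ and $\tI=\tG_\F$, with
pro-$p$ radicals $I_+$ and $\tI_+$. We take $\tI$ to be the subgroup of
$\GL(3,\OK_E)$ that is upper triangular modulo $\pp_E$. The elements
$\diag(a,1,a\inv)$, for $a\in k\mult$, represent $I/I_+$.

We use three standard facts about irreducible representations of depth
zero \cite[Theorem~5.2]{MP94}, \cite[\S6]{MP96}, \cite{Morris}.
\begin{enumerate}[(D1)]
\item
An irreducible representation of $G$ contains a given character
$\lambda$ of $I/I_+$ if and only if it is a subquotient of
$\ind_B^G\mu$ for a character $\mu$ of $M$ that agrees with $\lambda$ on
$M\cap I$. The same holds for $\tG$ and $\tI$.
\item
An irreducible representation of $G$ that contains $(G_x,\sigma)$, with
$x$ a vertex and $\sigma$ cuspidal, is supercuspidal.
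\item
Suppose that an irreducible representation $\tpi$ of $\tG$ has a nonzero
$\tI$-fixed vector, and let $P$ be a parahoric subgroup of $\tG$ with
pro-$p$ radical $P_+$. Then each irreducible constituent of
$\tpi^{P_+}$ has a nonzero vector fixed by a Borel subgroup of $P/P_+$.
\end{enumerate}
Fact (D3) is the associativity of minimal $K$-types, applied to the
cuspidal support of the constituent.

\subsection{Representations of $\PGL(2,k)$ and $\SL(2,k)$}
\label{sub:finite}
Let $\fH$ be one of these groups, $\fU$ a Sylow $p$-subgroup, and $\fT$
an elliptic maximal torus. Then $\fT$ is cyclic of order $q+1$; let
$\phi$ be its character of order two. For a virtual representation $A$
of $\fH$ and a character $\chi$ of $\fT$, put
$$
m_A(\chi)=\langle A,R_\fT^\fH\chi\rangle,
\qquad
r_A=\sum_\chi m_A(\chi)\,\chi,
$$
where $R_\fT^\fH$ denotes Deligne--Lusztig induction. Let $\St$ be the
Steinberg representation and $\sgn$ the nontrivial quadratic character
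of $\PGL(2,k)$. For irreducible $A$, the character tables
\cite[Chapter~15]{DM} give
\begin{equation}
\label{eq:table}
\begin{array}{l|l}
A & r_A\\ \hline
\one,\ \ \St & 1,\ \ -1\\
\sgn,\ \ \St\cdot\sgn\quad(\PGL(2,k)\text{ only}) & \phi,\ \ -\phi\\
\text{any other noncuspidal representation} & 0\\
\text{cuspidal of degree }q-1 & -\chi-\chi\inv\quad(\chi^2\neq1)\\
\text{cuspidal of degree }(q-1)/2\quad(\SL(2,k)\text{ only}) & -\phi.
\end{array}
\end{equation}
Checking each row and extending by linearity, we have for all $A$ that
\begin{align}
r_A(t)&=\tr(t\mid A)
\qquad\text{if $t\in\fT$ is not central in $\fH$},
\label{eq:noncentral}\\
(q-1)\,r_A(1)&=(q+1)\dim A^\fU-2\dim A.
\label{eq:identity}
\end{align}

\section{Liftings}
\label{sec:liftings}

\subsection{Base change}
\label{sub:bc}
Fix an $L$-packet $\Pi$ of $G$ and let $\tpi$ be its base change lift,
an irreducible representation of $\tG$. We also write $\Pi$ for the
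direct sum of the members of the packet.

The character $\theta_\pi$ of a finite-length representation $\pi$ of
$G$ or $\tG\langle\eps\rangle$ is a locally integrable class function
\cite{HC,Clozel}. We define it to be zero off the regular set. (An
element $s\in\tG\eps$ is regular exactly when $s^2$ is regular
semisimple.) The lift has the following defining properties
\cite[\S\S12.2,~13.2]{Rog}; see also \cite[Theorem~3.2.1]{Mok}.
\begin{enumerate}[(B1)]
\item
If $\Pi$ is tempered, then $\tpi$ has an extension to
$\tG\langle\eps\rangle$ such that
$$
\theta_\tpi(s)=\theta_\Pi(\gamma)
$$
whenever $s\in\tG\eps$, $\gamma\in G$, and $s^2$ is $\tG$-conjugate to
$\gamma$. We fix this extension.
\item
Otherwise, $\Pi$ consists of the Langlands quotient of some
$\ind_B^G\mu$, and $\tpi$ is the Langlands quotient of
$\ind_{\widetilde B}^{\tG}\tilde\mu$, where
$\tilde\mu(t)=\mu(t\,\eps(t))$ for $t\in\tM$.
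\end{enumerate}

\subsection{The lifting for finite groups}
\label{sub:finite-lift}
Let $\fT$ be a maximal torus of $\fG_x$. Its centralizer $\tfT$ in
$\tfG_x$, taken in the sense of algebraic groups, is a maximal torus. A
character $\chi$ of $\fT$ gives a character
$\tilde\chi(t)=\chi(t\,\eps(t))$ of $\tfT$. If $\sigma$ occurs in
$R_\fT^{\fG_x}\chi$, then $\ell(\sigma)$ is by definition the Lusztig
series attached to $(\tfT,\tilde\chi)$; see \cite[\S3.2]{AL10} and
\cite{AL14}. All that we need is that $\ell(\sigma)$ contains every
constituent of $R_\tfT^{\tfG_x}\tilde\chi$.

For example, if $x\in\F$ and $\lambda$ is a character of
$\fG_x=k\mult$, then $\ell(\lambda)$ consists of the character
$\tilde\lambda=\lambda\otimes1\otimes\lambda\inv$ of $(k\mult)^3$.

\section{Traces on spaces of fixed vectors}
\label{sec:traces}

\begin{lem}
\label{lem:average}
Let $Q$ be an open pro-$p$ subgroup of $G$ or $\tG$, normalized by an
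element $s\in\tG\langle\eps\rangle$ of finite order prime to $p$. If
$f$ is an integrable function on $Qs$ that is invariant under
conjugation by $Q$, then
$$
\int_Q f(us)\,du=\int_{Q^s}f(us)\,du.
$$
\end{lem}

\begin{proof}
By Fubini's theorem, it is enough to show that the map
$$
Q\times Q^s\longrightarrow Qs,\qquad (g,u)\mapsto gusg\inv,
$$
carries Haar measure to Haar measure. The open normal $s$-invariant
subgroups $Q'$ of $Q$ form a neighborhood basis of the identity, and
$Q^s\to(Q/Q')^s$ is surjective because the order of $s$ is prime to
$p$. So it suffices to treat a finite $p$-group $Q$.

Suppose that $gusg\inv=g'u's{g'}\inv$. Comparing prime-to-$p$ parts
gives $gsg\inv=g's{g'}\inv$. Thus $g'\in gQ^s$, and $u'$ is determined
by $g'$. Every fiber therefore has at most $|Q^s|$ elements. The source
has $|Q|\,|Q^s|$ elements and the target has $|Q|$, so every fiber has
exactly $|Q^s|$ elements.
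\end{proof}

\begin{prop}
\label{prop:trace}
Suppose that $\Pi$ is tempered. Let $s\in\tG\eps$ have finite order
prime to $p$, and suppose that $\gamma=s^2$ lies in $G$. Let
$\tQ\subset\tG$ and $Q\subset G$ be open pro-$p$ subgroups normalized
by $s$ and $\gamma$, respectively. If $d\,\tQ^s d\inv=Q^\gamma$ for
some $d\in\tG$ that commutes with $\gamma$, then
$$
\tr\bigl(s\mid\tpi^{\tQ}\bigr)=\tr\bigl(\gamma\mid\Pi^Q\bigr).
$$
\end{prop}

\begin{proof}
The two traces are the averages of $\theta_\tpi$ over $\tQ s$ and of
$\theta_\Pi$ over $Q\gamma$. For $u\in\tQ^s$, we have
$d(us)^2d\inv=v^2\gamma$, where $v=dud\inv\in Q^\gamma$. Hence by
Lemma~\ref{lem:average} and (B1),
$$
\tr\bigl(s\mid\tpi^{\tQ}\bigr)
=\int_{\tQ^s}\theta_\tpi(us)\,du
=\int_{Q^\gamma}\theta_\Pi(v^2\gamma)\,dv.
$$
As $p$ is odd, squaring permutes each finite quotient of $Q^\gamma$, so
it preserves Haar measure. We may thus replace $v^2$ by $v$, and
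another application of the lemma gives the result.
\end{proof}

As a first application, take $s=a\eps$ with $a\in k\mult$ a scalar, so
that $\gamma=1$. Choose an $\eps$-invariant $\tQ$ so small that $\Pi$
has nonzero vectors fixed by $Q=\tQ^\eps$. Then
$\tr(a\eps\mid\tpi^{\tQ})=\dim\Pi^Q$ is nonzero and independent of $a$.
Therefore, for tempered $\Pi$,
\begin{equation}
\label{eq:central}
\text{the scalars $a\in k\mult$ act trivially on $\tpi$.}
\end{equation}

\section{Base change and minimal $K$-types: Iwahori subgroups}
\label{sec:iwahori}

The following is Theorem~\ref{thm:main} for $x\in\F$.

\begin{prop}
\label{prop:iwahori}
Let $\lambda$ be a character of $k\mult$. If $\Pi$ contains
$(I,\lambda)$, then $\tpi$ contains $(\tI,\tilde\lambda)$.
\end{prop}

\begin{proof}
Suppose first that $\Pi$ is not tempered. By (D1), we may replace the
character $\mu$ of (B2) by a Weyl conjugate that agrees with $\lambda$
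on $M\cap I$. Then $\tpi$ is still a subquotient of
$\ind_{\widetilde B}^\tG\tilde\mu$, so it contains
$(\tI,\tilde\lambda)$ by (D1).

Now suppose that $\Pi$ is tempered. For $a\in k\mult$, put
$s=\diag(a,1,1)\,\eps$ and $\gamma=s^2=\diag(a,1,a\inv)$. We claim that
\begin{equation}
\label{eq:iwahori}
\tr\bigl(s\mid\tpi^{\tI_+}\bigr)=\tr\bigl(\gamma\mid\Pi^{I_+}\bigr).
\end{equation}
Let $C$ be the centralizer of $\gamma$ in $\tG$, so that
$\tI_+^{\,s}=(\tI_+\cap C)^s$ and $I_+^\gamma=(\tI_+\cap C)^\eps$. If
$a=1$, then $s=\eps$, and if $a\neq\pm1$, then $C=\tM$. In both cases
$s$ and $\eps$ act in the same way on $C$, and
Proposition~\ref{prop:trace} applies with $d=1$.

Let $a=-1$. Write $u_+(b)$ and $u_-(b)$ for the elementary matrices
with entry $b$ in positions $(1,3)$ and $(3,1)$. We have the unique
factorization
$$
\tI_+\cap C=u_-(\pp_E)\,(\tM\cap\tI_+)\,u_+(\OK_E).
$$
The element $s$ sends $u_\pm(b)$ to $u_\pm(\bar b)$, while $\eps$ sends
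it to $u_\pm(-\bar b)$, and the two agree on $\tM$. Hence
\begin{align*}
\tI_+^{\,s}&=u_-(\varpi^2\OK_F)\,(M\cap I_+)\,u_+(\OK_F),\\
I_+^\gamma&=u_-(\varpi\OK_F)\,(M\cap I_+)\,u_+(\varpi\OK_F),
\end{align*}
and Proposition~\ref{prop:trace} applies with $d=\diag(\varpi,1,1)$.
This proves \eqref{eq:iwahori}.

Decompose $\tpi^{\tI_+}$ into eigenspaces for $\tI/\tI_+$. Only the
$\eps$-invariant eigenspaces contribute to the trace of $s$. Their
characters have the form $\nu\otimes\nu'\otimes\nu\inv$, and $\nu'=1$
by \eqref{eq:central}. Writing $\tpi[\tilde\nu]$ and $\Pi[\nu]$ for the
eigenspaces of $\tI$ and $I$, we can restate \eqref{eq:iwahori} as
$$
\sum_\nu\nu(a)\tr\bigl(\eps\mid\tpi[\tilde\nu]\bigr)
=\sum_\nu\nu(a)\dim\Pi[\nu]
\qquad(a\in k\mult).
$$
Thus $\tr(\eps\mid\tpi[\tilde\lambda])=\dim\Pi[\lambda]\neq0$.
\end{proof}

\section{Base change and minimal $K$-types: vertices}
\label{sec:vertices}

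Fix $x\in\{y,z\}$, and suppose that $\Pi$ contains $(G_x,\sigma)$ with
$\sigma$ cuspidal. By (D2), $\Pi$ has a supercuspidal member. Since the
center of $G$ is compact, $\Pi$ is tempered.

\subsection{A model adapted to the elliptic torus}
\label{sub:model}
Let $K/E$ be the unramified quadratic extension and $l$ its residue
field, and identify $l\mult$ with a group of roots of unity in $K$.
Extend the conjugation of $E$ to $K$ so that $\bar t=t^q$ for
$t\in l\mult$. Choose $j\in l\mult$ with $\bar j=-j$, and put
$c=j\varpi$, so that $\bar c=c$.

Consider the $E$-vector space $V=K\oplus E$. We view $K\mult$ as a
subgroup of $\GL(V)$, acting by multiplication on the first summand and
trivially on the second. Define Hermitian forms on $V$ by
\begin{align*}
h_y\bigl((v,e),(v',e')\bigr)&=\tr_{K/E}(v\bar v')+e\bar e',\\
h_z\bigl((v,e),(v',e')\bigr)&=\tr_{K/E}(c\,v\bar v')+e\bar e'.
\end{align*}
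Let $\eps_y$ and $\eps_z$ be the involutions of $\GL(V)$ that take an
element to the inverse of its adjoint for these forms. Both act on
$K\mult$ by $t\mapsto\bar t\inv$, and $\eps_z=\Int(c\inv)\circ\eps_y$.

Any two nondegenerate Hermitian forms in three variables are isometric
after scaling, so we may identify $(\tG,\eps)$ with $(\GL(V),\eps_x)$.
Put
$$
\eps'=c\inv\eps\quad\text{if $x=y$},
\qquad\qquad
\eps'=\eps\quad\text{if $x=z$}.
$$
In either case, $\eps'$ is an element of order two in $\tG\eps$ that
acts on $\tG$ as $\eps_z$.

Let $P$ be the parahoric subgroup that stabilizes the lattices
$\Lambda=\OK_K\oplus\OK_E$ and $\Lambda'=\OK_K\oplus\pp_E$. Its
reductive quotient is
$$
\fL=P/P_+=\GL(\Lambda'/\varpi\Lambda)\times\GL(\Lambda/\Lambda')
=\GL_k(l)\times k\mult.
$$
The dual of $\Lambda$ is $\Lambda$ for $h_y$ and $\varpi\inv\Lambda'$
for $h_z$. So $\eps_y$ preserves $\GL(\Lambda)$, and $\eps_z$ preserves
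$P$. An $\eps$-invariant parahoric subgroup of $\tG$ comes from a point
in the building of $G$, and the table in \S\ref{sub:parahoric} shows
that its reductive quotient determines the type of that point. After
conjugating by an element of $G$, we may therefore assume that
$$
\tG_x=\GL(\Lambda)\quad\text{if $x=y$},
\qquad\qquad
\tG_x=P\quad\text{if $x=z$}.
$$

The form $\varpi\inv h_z$ induces the alternating form
$\tr_{l/k}(jv\bar v')$ on $\Lambda'/\varpi\Lambda=l$, and $h_z$ induces
the form $ee'$ on $\Lambda/\Lambda'=k$. Hence $\eps'$ acts on $\fL$ by
\begin{equation}
\label{eq:action}
(g,a)\mapsto(g/\det g,\;a\inv).
\end{equation}
Finally, $\fT=\{\gamma\in l\mult\mid\gamma\bar\gamma=1\}$ is an
elliptic maximal torus of $\fG_x$. The corresponding torus of $\tfG_x$
is $\tfT=l\mult\times k\mult$, and $\tilde\chi(t,a)=\chi(t^{1-q})$ for
each character $\chi$ of $\fT$.

\subsection{A virtual representation of $\PGL(2,k)$}
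Let $W=\tpi^{P_+}$, and let $W_0$ be the subspace fixed by the center
of $\fL$. Then $W_0$ is a representation of $\fH=\PGL_k(l)$. By
\eqref{eq:action}, $\eps'$ preserves $W_0$ and commutes there with
$\fH$. Its $(\pm1)$-eigenspaces $W_0^\pm$ give a virtual representation
$$
X=W_0^+-W_0^-
$$
of $\fH$. We identify the elliptic torus $l\mult/k\mult$ of $\fH$ with
$\fT$ via $t\mapsto t^{1-q}$. Let $\fU$ be a Sylow $p$-subgroup of
$\SL_k(l)$, viewed also as a subgroup of $\fL$ and of $\fH$.

\begin{lem}
\label{lem:untwist}
For $t\in l\mult$, we have $\tr(t\eps'\mid W)=\tr(t\mid X)$. Moreover,
$\tr(\eps'\mid W^\fU)=\dim X^\fU$.
\end{lem}

\begin{proof}
By \eqref{eq:central}, the projection of $W$ onto $W_0$ is the average
of the operators $(a,1)\in\fL$, for $a\in k\mult$. By
\eqref{eq:action}, conjugation by an element $g\in l\mult$ takes
$t\eps'$ to $(\det g,1)\,t\eps'$. Since $\det\colon l\mult\to k\mult$
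is surjective, all of the operators $(a,1)\,t\eps'$ have the same trace
on $W$. Averaging over $a$ gives
$\tr(t\eps'\mid W)=\tr(t\eps'\mid W_0)=\tr(t\mid X)$. The second
statement follows in the same way, with $g$ ranging over the normalizer
of $\fU$ in $\GL_k(l)$.
\end{proof}

\subsection{Comparison with the packet}
Let $A=\Pi^{G_{x+}}$, a representation of $\fG_x$ that contains
$\sigma$. Then $r_A$ and $r_X$ are both functions on $\fT$. Define
elements of $\fT$ by $\gamma_y=1$ and $\gamma_z=-1$.

\begin{lem}
\label{lem:almost}
We have $r_A(\gamma)=r_X(\gamma)$ for all $\gamma\in\fT$ other than
$\gamma_x$.
\end{lem}

\begin{proof}
Suppose first that $\gamma\neq1$. Write $\gamma=t^{1-q}$ with
$t\in l\mult$, and put $s=t\eps'$. Then $s^2=\gamma$, and $s$
normalizes $P_+$. The centralizer $C$ of $\gamma$ in $\tG$ preserves
the kernel $E$ and the image $K$ of $\gamma-1$. Thus
$$
P_+\cap C=\tG_{x+}\cap C,
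$$
since both groups consist of the elements of $C$ that preserve
$\Lambda$ and act trivially on $\Lambda/\varpi\Lambda$.

Write $s=b\eps$, where $b=tc\inv$ if $x=y$, and $b=t$ if $x=z$. Then
$b$ is central in $C$. Indeed, if $\gamma\neq-1$, then $\gamma$
generates $K$ over $E$, so $C=K\mult\times E\mult$. If $\gamma=-1$,
then $x=y$ and $t\in jk\mult$, so $b$ acts on $K$ by a scalar in
$E\mult$. It follows that $s$ and $\eps$ act in the same way on $C$,
and so
$$
P_+^{\,s}=(P_+\cap C)^s=(\tG_{x+}\cap C)^\eps=G_{x+}^{\,\gamma}.
$$
Proposition~\ref{prop:trace} and Lemma~\ref{lem:untwist} now give
$\tr(\gamma\mid A)=\tr(t\mid X)$. Since $\gamma$ is not central in
$\fG_x$ and $t$ is nontrivial in $\fH$, the result follows from
\eqref{eq:noncentral}.

It remains to consider $\gamma=1$, in which case $x=z$ and
$\eps'=\eps$. Apply Proposition~\ref{prop:trace} with $s=\eps$ and
$Q=\tQ^\eps$, taking for $\tQ$ first $P_+$ and then the inverse image
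of $\fU$ in $P$. The corresponding groups $Q$ are $G_{z+}$ and the
inverse image of $\fU$ in $G_z$. By Lemma~\ref{lem:untwist}, we obtain
$\dim A=\dim X$ and $\dim A^\fU=\dim X^\fU$. Now use
\eqref{eq:identity}.
\end{proof}

\begin{prop}
\label{prop:equal}
We have $m_A(\chi)=m_X(\chi)$ for every character $\chi$ of $\fT$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:almost}, $r_A-r_X$ is supported at $\gamma_x=\pm1$.
So there is a constant $\beta$ such that
$$
m_A(\chi)-m_X(\chi)=\beta\,\chi(\gamma_x)
\qquad\text{for all $\chi$.}
$$
We show that $\beta=0$, using the table \eqref{eq:table} and the fact
that $\one$ and $\St$ are the only irreducible representations in it
with a nonzero vector fixed by a Borel subgroup.

Suppose that $\tpi^{\tI}=0$. Then $\Pi^I=0$ by
Proposition~\ref{prop:iwahori}. Hence neither $W_0$ nor $A$ contains
$\one$ or $\St$. Thus $m_A(1)=m_X(1)=0$, and $\beta=0$.

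Suppose that $\tpi^{\tI}\neq0$. By (D3), $W_0$ is a sum of copies of
$\one$ and $\St$. Hence $m_X(\chi)=0$, and
$m_A(\chi)=\beta\,\chi(\gamma_x)$, for all $\chi\neq1$.

If $x=y$, then (D3) also shows that $\tpi$ contains no nontrivial
character of $\tI/\tI_+$. By Proposition~\ref{prop:iwahori}, $\Pi$
contains no nontrivial character of $I/I_+$. So $A$ contains neither
$\sgn$ nor $\St\cdot\sgn$, and $\beta=m_A(\phi)=0$.

If $x=z$, then $m_A(\chi)\leq0$ for all $\chi\neq1$, because $A$ is an
actual representation of $\SL(2,k)$. Since $\fT$ is cyclic of even
order at least four, $\chi(-1)$ takes both signs as $\chi$ ranges over
its nontrivial characters. Hence $\beta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Up to conjugacy, $x$ is $y$, $z$, or a point of $\F$. The last case is
Proposition~\ref{prop:iwahori}, so we keep the notation of this
section.

Since $\sigma$ is cuspidal, it occurs with negative multiplicity in
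some $R_\fT^{\fG_x}\chi$. Here $\chi\neq1$, and $\chi^2\neq1$ if $x=y$.
By \eqref{eq:table}, no irreducible representation occurs in
$R_\fT^{\fG_x}\chi$ with positive multiplicity, so $m_A(\chi)<0$.
Proposition~\ref{prop:equal} gives $m_X(\chi)\neq0$. Therefore $W_0$
contains a constituent $\tau$ of $R_\fT^\fH\chi$. The pullback of
$R_\fT^\fH\chi$ to $\fL$ is $R_\tfT^\fL\tilde\chi$, so $\tpi$ contains
$(P,\tau)$, with $\tau$ a constituent of $R_\tfT^\fL\tilde\chi$.

If $x=z$, then $P=\tG_z$ and $\tau\in\ell(\sigma)$, as required.

If $x=y$, then $\tau=-R_\tfT^\fL\tilde\chi$, because $\chi^2\neq1$. The
group $P/\tG_{y+}$ is a parabolic subgroup of $\tfG_y$ with Levi factor
$\fL$. By transitivity of Deligne--Lusztig induction, the
representation of $\tfG_y$ parabolically induced from $\tau$ is
$-R_\tfT^{\tfG_y}\tilde\chi$. By Frobenius reciprocity, it has an
irreducible constituent $\tilde\sigma$ in common with
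$\tpi^{\tG_{y+}}$. Then $\tilde\sigma\in\ell(\sigma)$, and $\tpi$
contains $(\tG_y,\tilde\sigma)$.
\qed

\end{document}
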